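# A short proof of the correspondence between Littlewood-Richardson tableaux and Yamanouchi domino tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of van Leeuwen's theorem that moving open chains defines a bijection from Littlewood-Richardson tableaux to Yamanouchi domino tableaux, for arbitrary skew shapes and 2-cores. The proof consists of counting the squares, and then the black squares, to the right of a vertical line.

*Mathematics Subject Classification:* 05E10.

## 1. Introduction.

Carré and Leclerc [CL] showed that the coefficients in a product of two Schur functions count Yamanouchi domino tableaux. The same coefficients count Littlewood-Richardson tableaux, and van Leeuwen [vL2, §2.2] found an explicit bijection between the two kinds of object. A pair of tableaux is first laid out as a domino tableau around a large 2-core, and the core is then altered step by step by moving open chains. These chains, studied in [vL1], are the open cycles of Garfinkle [G]. The bijection has recently been applied to Thrall's problem [HJKY].

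The essential point is that moving open chains preserves the Yamanouchi property. The proof in [vL2, §3.1 and §5.1], the only one we know of, attaches a second label to each domino. It shows that the labelled tableau can be restandardised for every valid ordering of the labels, using a connectivity lemma for linear extensions and an extremal argument. From this it derives a description of the Yamanouchi property by positions of dominoes. Finally it follows chains through certain "blocked pairs" of dominoes.

In this paper we dispense with the labels, the restandardisation and the following of chains. A convexity argument shows that the Yamanouchi property can be tested on vertical lines that cut no relevant domino. On such a line the test only involves the black squares of a chessboard colouring, whose entries do not change when chains are moved. The $2\times2$ blocks that turn up in our argument are blocked pairs, and the observation that they are the only obstruction is van Leeuwen's. What is new is the counting that detects them. Beyond the classical 2-quotient correspondence and the basic properties of tableaux recalled below, we use no results from the literature.

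In §2 we construct the maps and state the theorem. That section only reproves background material from [vL1] and [vL2], and does not involve the Yamanouchi property before the statement. The criterion by vertical lines is in §3, and the theorem is proved in §4.

We end this introduction by fixing notation. Rows, columns and entries are numbered from $0$. The square $(r,k)$ lies in row $r$, column $k$, and diagonal $k-r$. The *position* of a domino is the larger of the two diagonals it meets. We write $u\le v$ if the square $u$ is weakly above and weakly to the left of $v$, and say that $v$ lies *between* $u$ and $w$ if $u\le v\le w$.

A semistandard domino tableau $D$ of shape $\lambda/\mu$ is a tiling of that diagram by dominoes, each with an entry that is carried by both its squares, such that:

- **(T1)** if $v$ lies between squares $u\le w$ of $D$, then $v$ is a square of $D$, and $D(u)\le D(v)\le D(w)$;
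- **(T2)** no column meets two dominoes with the same entry.

Equivalently, the dominoes can be added to $\mu$ one by one, giving a partition at each step, in order of increasing entries and, for equal entries, of strictly increasing positions. This sequence of partitions is the *standardisation* of $D$. We write $\mathrm{SST}(\psi)$ and $\mathrm{SSDT}(\psi)$ for the sets of semistandard ordinary and domino tableaux of shape $\psi$.

Tableaux are read by columns from right to left, each column from top to bottom, with a horizontal domino being read in its left column only. The subsets $\mathrm{LR}(\psi)$ of Littlewood-Richardson tableaux and $\mathrm{Yam}_2(\psi)$ of Yamanouchi domino tableaux are defined by requiring that, for all $i$, every initial part of the reading contain at least as many letters $i$ as letters $i+1$. (For ordinary tableaux, reading by rows defines the same set [vL3, §1.5].) An element $T_0*T_1$ of $\mathrm{SST}(\chi*\chi')$ is a pair of tableaux of shapes $\chi$ and $\chi'$, with $T_1$ placed above and to the right of $T_0$, so that it is read first.

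## 2. The bijective correspondence.

### 2.1. Cores and quotients.

The *beads* of a partition $\lambda$ are the integers $\lambda_r-r-1$ for $r\ge0$. They form a set $B(\lambda)$, and the remaining integers are called *gaps*. The beads, counted from the largest, correspond to the rows, and the gaps, counted from the smallest, correspond to the columns. Adding a square on diagonal $d$ moves a bead from $d-1$ to $d$. Adding a domino with position $p$ moves a bead from $p-2$ to $p$. That domino is horizontal if $p-1$ is a gap, and vertical otherwise.

For partitions $\alpha,\beta$ and $t\in\mathbf Z$, let $\langle\alpha,\beta\rangle_t$ be the partition whose set of beads is
$$\{\,2b+t: b\in B(\alpha)\,\}\ \cup\ \{\,2b+1-t: b\in B(\beta)\,\}.$$
The 2-cores are the partitions $\gamma_c=\langle\emptyset,\emptyset\rangle_{2c}$ for $c\in\mathbf Z$. The partition $\mathrm{cq}_2(\gamma_c,\alpha,\beta)$ with 2-core $\gamma_c$ and 2-quotient $(\alpha,\beta)$ is $\langle\alpha,\beta\rangle_{2c}$, and $\mathrm{cq}_2(\gamma_c,\beta,\alpha)=\langle\alpha,\beta\rangle_{1-2c}$.

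Fix skew shapes $\chi=\alpha/\alpha^\circ$ and $\chi'=\beta/\beta^\circ$, and put $\psi^t=\langle\alpha,\beta\rangle_t/\langle\alpha^\circ,\beta^\circ\rangle_t$. In the notation of [vL2],
$$\psi^{2c}=\mathrm{cq}_2(\gamma_c,\chi,\chi'),\qquad \psi^{1-2c}=\mathrm{cq}_2(\gamma_c,\chi',\chi).$$
Adding a square on diagonal $d$ to the first or second argument of $\langle\cdot,\cdot\rangle_t$ adds a domino with position $2d+t$ or $2d+1-t$, respectively. Adding the squares of $T_0*T_1$ in order of their entries, and then of these positions, gives the classical weight preserving bijection
$$\Sigma^t:\mathrm{SST}(\chi*\chi')\to\mathrm{SSDT}(\psi^t)$$
(see [SW] and [vL1, proposition 3.2.2]). Its inverse separates the dominoes according to the parity of their positions.

### 2.2. Moving open chains.

For $j\in\mathbf Z/2\mathbf Z$, colour a square *white* if its diagonal is congruent to $j$, and *black* otherwise. Call a white square *free* for a partition $\lambda$ if it can be added to or removed from $\lambda$. This depends only on the black squares of $\lambda$, and toggling any set of free squares produces a partition.

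Let $s(\lambda)=s_j(\lambda)$ be obtained by toggling all free squares. On beads, $s$ exchanges $d-1$ and $d$ for every white diagonal $d$. Therefore
$$s_{t+1}\bigl(\langle\alpha,\beta\rangle_t\bigr)=\langle\alpha,\beta\rangle_{t+1}.\tag{1}$$

Let $D$ have standardisation $\lambda^0,\ldots,\lambda^n$, with dominoes $x_m=\lambda^m/\lambda^{m-1}$. Since the exchange of beads commutes with translation by $2$, each $x_m^*=s(\lambda^m)/s(\lambda^{m-1})$ is a domino. It has the same black square as $x_m$, but a different position.

View all the $x_m$ and $x_m^*$ as edges of a graph on the squares they cover. Its components are the *chains* of $D$ for $s$. Each is a cycle or a path, and is accordingly called *closed* or *open*. The result $s\circ D$ of *moving all open chains* is obtained by replacing $x_m$ by $x_m^*$, with the same entry, whenever $x_m$ lies on an open chain.

**2.2.1. Proposition.** *The operation $D\mapsto s\circ D$ is a weight preserving involution on semistandard domino tableaux, which changes the shape $\lambda/\mu$ into $s(\lambda)/s(\mu)$. The tableaux $D$ and $D'=s\circ D$ are related as follows.*

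- **(M1)** *They have the same black squares, and the same entries in those squares.*
- **(M2)** *Any set of squares that is a union of dominoes of $D$, and also a union of dominoes of $D'$, is tiled in the same way by both.*

*Proof.* Let $Z$ be the set of squares on closed chains, and put
$$\nu^m=(\lambda^m\cap Z)\cup(s(\lambda^m)\setminus Z).$$
These are partitions, since they arise by toggling free squares, and their successive differences are the dominoes of $s\circ D$. As $Z$ is contained in both $\lambda/\mu$ and $s(\lambda)/s(\mu)$, the sequence runs from $s(\mu)$ to $s(\lambda)$.

Suppose that $x_m$ and $x_{m+1}$ have equal entries. A domino whose black square is on diagonal $d$ has position $d$ or $d+1$. So the order of the two positions is preserved if the two black squares are on different diagonals. If they are on the same diagonal, then the four-square skew diagrams $x_m\cup x_{m+1}$ and $x^*_m\cup x^*_{m+1}$ both equal the $2\times2$ block spanned by those squares. This block is then a closed chain, and does not move. Hence $s\circ D$ is semistandard, with standardisation $\nu^0,\ldots,\nu^n$.

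We have $s(\nu^m)=(s(\lambda^m)\cap Z)\cup(\lambda^m\setminus Z)$. So $s\circ D$ has the same graph as $D$, and the operation is an involution.

Property (M1) is clear. Let $R$ be a set as in (M2). A square of $R$ on an open chain lies on two edges of that chain, namely its dominoes in $D$ and in $D'$, and both are contained in $R$. An open chain meeting $R$ would therefore have no end. So $R\subseteq Z$. ∎

### 2.3. The maps $\Phi_c$ and $\Phi'_c$.

Let $a$ be the number of columns of $\alpha$, and $h$ the number of rows of $\beta$. Call $t$ *segregated* if $t\le1-a-h$. In that case, throughout the construction of $\Sigma^t(T_0*T_1)$:

- all beads coming from the first argument are at most $2(a-1)+t\le a-h-1$;
- all gaps coming from the second argument are at least $-2h+1-t\ge a-h$.

So a bead of the second argument only moves above all beads of the first, and a gap of the first only moves below all gaps of the second. The description of rows and columns in §2.1 now gives:

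- **(S0)** The square $(r,k)$ of $T_0$ becomes a vertical domino in column $k$. These dominoes lie in columns $<a$ and on diagonals $<a-h$.
- **(S1)** The square $(r,k)$ of $T_1$ becomes a horizontal domino in row $r$, with left column $2k-r-t$. These dominoes lie in columns $\ge a$ and on diagonals $>a-h$.

Suppose that $t$ and $t+1$ are both segregated. By (1), the chains of $\Sigma^t(T)$ for $s_{t+1}$ are formed by superimposing $\Sigma^t(T)$ and $\Sigma^{t+1}(T)$. In both tableaux the diagonal $a-h$ separates the vertical dominoes from the horizontal ones. So each chain stays in one row or one column, and is open. Thus $s_{t+1}\circ\Sigma^t(T)=\Sigma^{t+1}(T)$, and the following definition is consistent.

**2.3.1. Definition.** The maps $\Phi^t:\mathrm{SST}(\chi*\chi')\to\mathrm{SSDT}(\psi^t)$ are given by $\Phi^t=\Sigma^t$ for segregated $t$, and by
$$\Phi^{t+1}(T)=s_{t+1}\circ\Phi^t(T)\qquad\text{for all } t.$$
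For $c\in\mathbf Z$ we put $\Phi_c=\Phi^{2c}$ and $\Phi'_c=\Phi^{1-2c}$.

These are the maps of the same names in [vL2, §2.2]. By proposition 2.2.1 they are weight preserving bijections.

**2.3.2. Theorem** (van Leeuwen). *For all skew shapes $\chi,\chi'$ and all $c\in\mathbf Z$, the maps $\Phi_c$ and $\Phi'_c$ restrict to bijections*
$$\mathrm{LR}(\chi*\chi')\to\mathrm{Yam}_2\bigl(\mathrm{cq}_2(\gamma_c,\chi,\chi')\bigr)\quad\text{and}\quad \mathrm{LR}(\chi*\chi')\to\mathrm{Yam}_2\bigl(\mathrm{cq}_2(\gamma_c,\chi',\chi)\bigr),$$
*respectively.*

It matters that closed chains stay in place. A horizontal domino with entry $0$ on top of one with entry $1$ is a Yamanouchi domino tableau, and forms a closed chain for $s_1$. Moving that chain gives two vertical dominoes, with reading $1,0$.

## 3. Vertical lines and the Yamanouchi property.

### 3.1. A convexity argument.

For $k\in\mathbf Z$, *line $k$* is the vertical line between columns $k-1$ and $k$. Let $D$ be a semistandard domino tableau. Write $n_i(k)$ for the number of **squares** with entry $i$ in column $k$, and $N_i(k)$ for the number of such squares to the right of line $k$.

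Given $i$, put
$$\delta(k)=N_{i+1}(k)-N_i(k),$$
and call a line *clear* if it cuts no domino with entry $i$ or $i+1$. By (T2), a line cuts at most one domino with each entry.

**3.1.1. Lemma.** *The following are equivalent.*

1. *$D$ is a Yamanouchi domino tableau.*
2. *For every $i$, one has $\delta\le0$ on all clear lines.*
3. *For every $i$, one has $\delta\le0$ on all lines.*

*Proof.* Within a column, the letters $i$ and $i+1$ are read at most once each, and in that order. So the Yamanouchi condition needs checking only at the ends of columns. At the end of column $k$ one has read $\lfloor N_i(k)/2\rfloor$ letters $i$. Hence condition 1 says that
$$\lfloor N_{i+1}(k)/2\rfloor\le\lfloor N_i(k)/2\rfloor\quad\text{for all } i,k.$$
So 3 implies 1. Also 1 implies 2, since $N_i$ and $N_{i+1}$ are both even on a clear line.

For the remaining implication we show that $\delta$ is convex at every line $k$ that is not clear. This means
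$$n_{i+1}(k-1)-n_i(k-1)\ \ge\ n_{i+1}(k)-n_i(k).$$
Suppose that line $k$ cuts a domino with entry $i+1$, so that $n_{i+1}(k-1)=n_{i+1}(k)=1$. A square with entry $i$ in column $k-1$ lies above this domino. Its right neighbour therefore has entry $i$ or $i+1$ by (T1), and hence entry $i$ by (T2). So $n_i(k-1)\le n_i(k)$, as required. If line $k$ cuts a domino with entry $i$, then $n_i(k-1)=n_i(k)=1$, and in the same way each square with entry $i+1$ in column $k$ has a left neighbour with entry $i+1$.

All lines far to the left or right are clear, and $\delta$ is convex between consecutive clear lines. So $\delta$ attains its maximum on a clear line, and 2 implies 3. ∎

## 4. Moving chains and the Yamanouchi property.

### 4.1. Counting black squares.

**4.1.1. Proposition.** *Let $D$ and $D'$ be semistandard domino tableaux satisfying* (M1) *and* (M2). *If $D$ is a Yamanouchi domino tableau, then so is $D'$.*

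*Proof.* Fix $i$. Let $g(k)$ be the number of **black** squares with entry $i+1$ to the right of line $k$, minus the number of black squares with entry $i$ there. By (M1), this function is the same for $D$ and $D'$. Every domino has one black square, so in either tableau $\delta=2g$ on the lines that are clear for that tableau. Call line $k$ *critical* if $g(k)>0$. By lemma 3.1.1, it suffices to show that no critical line is clear for $D'$.

Consider a critical line $k$ in $D$. The lemma gives $\delta(k)\le0$, so $\delta(k)-2g(k)\le-2$. Only dominoes cut by the line contribute to this difference. There is at most one with each of the entries $i$ and $i+1$, and each contributes $\pm1$. So both are present and contribute $-1$: the one with entry $i$ has its black square on the left, and the one with entry $i+1$ has it on the right. By (T1) and (T2) there is no square between them. They therefore form a *block*
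$$\begin{array}{|cc|}\hline \mathbf u & v\\ \hline v' & \mathbf u'\\ \hline\end{array}$$
in columns $k-1,k$ and, say, rows $r,r+1$. Here $u$ and $u'$ are black, with entries $i$ and $i+1$. Let $R$ be the union of the blocks of all critical lines.

*We claim that $D'$ pairs every white square of $R$ with a black square of $R$.* The square $v$ lies between $u$ and $u'$, so it belongs to $D'$, with entry $i$ or $i+1$. Its partner in $D'$ is not the black square above it, since that square, if present, has entry less than $i$ in $D$. If the partner is $u$ or $u'$, there is nothing to prove.

Suppose then that the partner is $w=(r,k+1)$. The domino of $D'$ containing $u'$ also meets column $k$, so by (T2) the entry of $w$ is $i$. Column $k+1$ has no black square with entry $i+1$. Indeed, such a square would lie at least two rows below $w$, which by (T1) would give $(r+2,k)$ the entry $i+1$ in $D$, contrary to (T2). Thus $u'$ and $w$ are the only black squares with entry $i$ or $i+1$ in columns $k$ and $k+1$, and
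$$g(k+2)=g(k)>0.$$
So line $k+2$ is critical. Its block contains the black square with entry $i$ in column $k+1$, which is $w$. Hence $w\in R$.

For $v'$ the same argument applies after a half-turn, with $i$ and $i+1$ interchanged. Its partner is not the square below it. If the partner is the square to its left, then that square has entry $i+1$, one has $g(k-2)=g(k)$, and the partner lies in the block of line $k-2$. This proves the claim.

Being a union of dominoes of $D$, the set $R$ has equally many white and black squares. By the claim it is then a union of dominoes of $D'$ as well. By (M2) and (M1), every block occurs unchanged in $D'$, so no critical line is clear for $D'$. ∎

### 4.2. Proof of the theorem.

*Proof of theorem 2.3.2.* Since each $\Phi^t$ is a bijection, we must show that $\Phi^t(T)$ is Yamanouchi if and only if $T=T_0*T_1$ is a Littlewood-Richardson tableau. By propositions 2.2.1 and 4.1.1, the involutions $D\mapsto s_j\circ D$ preserve the Yamanouchi property. So we may assume that $t$ is segregated, and $\Phi^t=\Sigma^t$.

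It suffices to show that, for each $i$, the letters $i$ and $i+1$ are read in the same order in $T$ and in $\Sigma^t(T)$. By (S0) and (S1), the dominoes coming from $T_1$ are read first, and those coming from $T_0$ are then read in the same order as the squares of $T_0$.

Let $(r',k')$ be read before $(r,k)$ in $T_1$, both with entries in $\{i,i+1\}$. Either $k'=k$ and $r'<r$, or $k'>k$. In the latter case $r'\le r+1$, since otherwise three squares of column $k$ would lie between the two given squares, and would have distinct entries in $\{i,i+1\}$. In both cases $2k'-r'>2k-r$. By (S1), the corresponding dominoes are read in the same order. ∎

## 5. Concluding remarks.

The proof of proposition 4.1.1 shows slightly more than was needed. Critical lines and their blocks are determined by the entries of the black squares. So if $D$ is Yamanouchi, a tableau $D'$ satisfying (M1) is Yamanouchi exactly when it contains all the blocks of $D$, for every $i$. In particular one may move any subset of the open chains.

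The theorem, together with the Littlewood-Richardson rule, yields the product formula of Carré and Leclerc without the use of coplactic operations. The further theorem of [vL2, §5.2], that those operations commute with moving open chains, is not needed for the bijection. We have not reproved it, nor have we treated the other two correspondences of that paper. A related decomposition into paths and loops underlies the Temperley-Lieb crystals of Nguyen and Pylyavskyy [NP], and it would be interesting to know whether counting along lines can shorten the arguments there as well.
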